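\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bn}{\bar\nabla}
\newcommand{\pf}{\noindent\textbf{Proof: }}
\newcommand{\done}{\hfill$\blacksquare$\medskip}

\title{A Short Proof of Local Existence and Uniqueness\\
for Conformal Ricci Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Fischer's theorem that the \emph{conformal Ricci
flow equations}
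\[
\frac{\partial g}{\partial t}+2\big(\Ric(g)+\tfrac1n g\big)=-pg,
\qquad R(g)=-1
\]
on a closed $n$-manifold have a local solution, continuous in $H^s$, for
every initial metric of scalar curvature $-1$ and Sobolev class $H^s$,
$s>\frac n2+2$. Uniqueness, originally asserted for $s>\frac n2+3$, is
obtained in the whole range.

The Ricci tensor is replaced by an independent unknown $S$. The metric then
obeys an ordinary differential equation, and $S$ obeys a linear heat
equation. One contraction solves this pair and also gives uniqueness. One
$L_2$ estimate shows that $S=\Ric(g)$ and that $R(g)=-1$. The proof uses no
diffeomorphisms, no product formula, and no existence theorem for the Ricci
flow or for any other nonlinear parabolic equation.
\end{abstract}

\tableofcontents

\section{Introduction and background}

\subsection{The conformal Ricci flow equations}

Conformal Ricci flow was introduced by Fischer \cite{fis04} as a version of
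Hamilton's Ricci flow \cite{ham82} in which the scalar curvature is held
fixed. The main theorem of \cite{fis04}, Theorem~4.1 there, solves its
initial value problem in Sobolev spaces without loss of derivatives. Our
purpose is to prove that theorem in full by elementary means. It appears
below as Theorem~\ref{main}.

We fix a closed connected oriented smooth manifold $M$ of dimension $n\ge3$
and a real number
\[
s>\tfrac n2+2 .
\]
We write $H^r$ for the Sobolev space of order $r\in\mathbb R$ of tensor
fields of any given type, and $\|\cdot\|_r$ for its norm. As in
\cite{fis04}, $\cF^r$ and $S_2^r$ are the spaces of $H^r$ functions and of
$H^r$ symmetric covariant $2$-tensors, $\cM^s\subset S_2^s$ is the open set
of Riemannian metrics, and $\cM^s_{-1}$ consists of those with scalar
curvature $R(g)=-1$. A dot is a time derivative, and $C$ is a constant that
may change from line to line.

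\begin{definition}
A curve $g:[0,T]\to\cM^s$ is \textbf{admissible} if it is continuous, and is
$C^1$ when regarded as a curve in $S_2^{s-2}$. An
\textbf{$H^s$ conformal Ricci flow} is an admissible curve $g$, together with
a continuous curve $p:[0,T]\to\cF^s$, such that
\begin{equation}\label{crf}
\dot g+2\big(\Ric(g)+\tfrac1n g\big)=-pg,\qquad R(g)=-1 .
\end{equation}
On a half-open interval $[0,T)$ the same is required on each compact
subinterval.
\end{definition}

\subsection{A brief survey of the proof}

Fischer observed that solving for the pressure $p$ turns \eqref{crf} into the
\textbf{reduced equation}
\begin{equation}\label{red}
\dot g=-2\Ric(g)+Z(g),
\end{equation}
where $Z$ is a smooth map from $\cM^s$ to $S_2^s$. The difficulty lies in the
Ricci term, which is not elliptic and takes values only in $H^{s-2}$.

The Ricci tensor of a solution, however, satisfies a strictly parabolic
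equation. We therefore give it a name of its own and solve the
\textbf{extended equations}
\begin{equation}\label{ext}
\dot g=-2S+Z(g),\qquad \dot S+\Delta_g^LS=B(g),\qquad S(0)=\Ric(g(0)).
\end{equation}
Here $\Delta^L_g$ is the Lichnerowicz Laplacian and $B(g)=D\!\Ric(g)Z(g)$ is
the derivative of the Ricci map in the direction $Z(g)$. Three observations
make this work.
\begin{enumerate}
\item The metric depends on the \emph{time integral} of $S$, and the time
integral of a solution of the heat equation is two derivatives smoother than
its initial value. So $g$ stays in $H^s$ although $S(0)$ is only in
$H^{s-2}$.
\item In $H^{s-2}$, the leading coefficients of $\Delta_g^L$ move by $O(t)$
and the second derivatives of the free heat solution are $O(1/t)$. Their
product is bounded, so the coefficients can be frozen at $t=0$.
\item The Bianchi operator applied to $\Ric(g)-S$ satisfies a homogeneous
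heat equation with a memory term. This forces $S=\Ric(g)$.
\end{enumerate}

\subsection{Some comparisons with earlier work}

The proof in \cite{fis04} is presented as a sketch. It combines the flow of
$Z$ with the Ricci flow by a nonlinear Trotter formula, whose hypotheses are
not verified in the text. For the $H^s$ theory of the Ricci flow it refers to
a paper then in preparation.

Lu, Qing and Zheng \cite{lqz14} gave a proof in H\"older spaces by DeTurck's
method \cite{det83}. They linearize the gauge-fixed equation, pressure
included, and invert the linearization by Schauder theory and a contraction.
They then apply an implicit function theorem and pull back by a family of
diffeomorphisms. For uniqueness they pass through the harmonic map heat flow.
Their theorem takes a $C^{4,\alpha}$ initial metric to a solution in
$C^{2,\alpha}$, so it does not contain the $H^s$ statement. The pullback is a
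further source of lost derivatives; compare \cite{bgi20}. Bell \cite{bel17}
proved uniqueness of smooth solutions without diffeomorphisms, by applying
Kotschwar's energy method \cite{kot14} to the differences of the metrics,
connections and curvature tensors of two solutions.

The device of treating curvature as an independent unknown is not ours. The
closest model is R{\aa}de's construction of the Yang--Mills heat flow
\cite{rad92}. Choquet-Bruhat and Ruggeri \cite{cr83} used a related reduction
for Einstein's equations. Catino and Mantegazza \cite{cm26} recently made the
scalar curvature an independent unknown, in combination with DeTurck's
method, to solve the Schouten flow. We also recall seeing the device
attributed to DeTurck for the Ricci flow itself, although we know of no
published proof along these lines.

The Bianchi identity already serves as an integrability condition in
\cite{ham82}, and the Bianchi operator enters an energy estimate in
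\cite{kot17}. Time weights for a free heat solution are a standard tool, going
back at least to Fujita and Kato \cite{fk64}. What we add is the proof that
\eqref{ext} can be solved in exactly Fischer's spaces by a few lines of
estimates, and that this settles existence and uniqueness together.

\subsection{Summary}

Section~\ref{sec2} collects linear facts about $H^s$ metrics.
Section~\ref{sec3} passes from \eqref{crf} to \eqref{red} to \eqref{ext} and
back. Section~\ref{sec4} contains the contraction and the theorem. We quote
only textbook material: basic facts about Sobolev spaces and about the
Laplacian of a smooth metric, and the classical curvature identities. No
result of \cite{fis04} is assumed.

\section{The space $\cM^s$ and its operators}\label{sec2}

\subsection{Products and curvature identities}

Fix a smooth background metric, with covariant derivative $\bn$. We use the
following standard facts \cite[Chapters 4 and 13]{tay96}. The spaces $H^r$
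form a complex interpolation scale, $H^{-r}$ is dual to $H^r$, and
$\|u\|_{r+1}$ is equivalent to $\|u\|_r+\|\bn u\|_r$. For $r>\frac n2$,
$H^r\subset C^0$, multiplication is continuous on $H^r$, and
$g\mapsto g^{-1}$ is a smooth map on $H^r$ metrics. Starting from $r=s-2$,
duality and interpolation give
\begin{equation}\label{prod}
\|a\otimes u\|_r\le C\|a\|_{s-2}\|u\|_r,\qquad |r|\le s-2 .
\end{equation}
Hence a differential operator of order $k$ with coefficients in $H^{s-2}$
maps $H^{r+k}$ boundedly to $H^r$ for $|r|\le s-2$. This range contains
$[-1,1]$.

Let $\nabla$ be the connection of $g$. We use the divergence
$(\delta_gh)_j=-\nabla^ih_{ij}$, the operator
$(\delta_g^*\omega)_{ij}=\frac12(\nabla_i\omega_j+\nabla_j\omega_i)$, the
\textbf{Bianchi operator} $\beta_gh=\delta_gh+\frac12d\tr_gh$, and the
nonnegative Laplacian $\Delta_g=-g^{ij}\nabla_i\nabla_j$ on tensors of all
types. With the convention $R_{ij}=g^{kl}R_{ikjl}$, the
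\textbf{Lichnerowicz Laplacian} is
\[
(\Delta^L_gh)_{ij}=(\Delta_gh)_{ij}+R_{ik}h^k{}_j+R_{jk}h^k{}_i
-2R_{ikjl}h^{kl}.
\]
When written in terms of $\bn$, these operators and the linearizations
$D\!\Ric(g)$, $DR(g)$ have coefficients that are polynomial in
$g,g^{-1},\bn g,\bn^2g$. The coefficients are therefore smooth maps
$\cM^s\to H^{s-2}$, as are $\Ric$ and $R$. Each of the two Laplacians equals
$-g^{ij}\bn_i\bn_j$ plus an operator of order one.

We need four identities:
\begin{align}
\beta_g\Ric(g)&=0,\label{bianchi}\\
D\!\Ric(g)h&=\tfrac12\Delta^L_gh-\delta_g^*\beta_gh,\label{dric}\\
DR(g)h&=\Delta_g\tr_gh+\delta_g\delta_gh-\Ric(g)\cdot h,\label{dr}\\
2\beta_g\delta_g^*\omega&=\Delta_g\omega-\Ric(g)\omega,\label{weitz}
\end{align}
where $(\Ric(g)\omega)_j=R_j{}^k\omega_k$. For smooth data the first three
are in \cite[1.94, 1.174]{bes87}, and the last is the commutation rule
$\nabla^i\nabla_j\omega_i-\nabla_j\nabla^i\omega_i=R_j{}^k\omega_k$. By
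density and \eqref{prod}, all four hold in $H^{-1}$ for $g\in\cM^s$ and
$h,\omega\in H^1$.

\begin{lemma}[Differentiating along an admissible curve]\label{chain}
If $g$ is admissible, then $\Ric(g)$ and $R(g)$ are $C^1$ curves in $H^{-1}$,
with derivatives $D\!\Ric(g)\dot g$ and $DR(g)\dot g$. Moreover $\beta_g$ is a
$C^1$ curve of bounded operators $H^0\to H^{-1}$.
\end{lemma}
\pf For curves that are $C^1$ in $\cM^s$ this is the chain rule. The three
derivatives in a direction $h$ depend continuously on
$(g,h)\in\cM^s\times S_2^{s-2}$, in the norms stated. For $\Ric$ and $R$ this
follows from \eqref{prod}. The derivative of $\beta_gE$ is a sum of
contractions of $h\otimes\nabla E$ and of
$\nabla h\otimes E=\nabla(h\otimes E)-h\otimes\nabla E$, and \eqref{prod}
bounds these in $H^{-1}$ by $C\|h\|_{s-2}\|E\|_0$. We may therefore mollify
$g$ in space and pass to the limit in the time-integrated chain rule.\done

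\subsection{Inverting the Laplacian}

The next fact is standard. We include the proof because the metric is not
smooth.

\begin{lemma}[Elliptic regularity for an $H^s$ metric]\label{ell}
For $g\in\cM^s$, $c>0$ and $1\le r\le s$, the operator
$A=\Delta_g+c:H^r\to H^{r-2}$ is an isomorphism on tensors of each type.
\end{lemma}
\pf For $r=1$ this is the Riesz representation theorem for the inner product
$\int_M(\nabla u\cdot\nabla v+c\,u\cdot v)\,d\mu_g$.

Suppose it holds for some $r\in[1,s-1]$, for all metrics and tensor types.
Write $A=-g^{ij}\bn_i\bn_j+Q$, with $Q$ of order one. The commutator of $\bn$
with $g^{ij}\bn_i\bn_j$ has order two and coefficients in $H^{s-2}$. By
\eqref{prod}, this commutator and the operators $Q\bn$ and $\bn Q$ are
bounded from $H^r$ to $H^{r-2}$. Thus, for $u\in H^{r+1}$,
\[
\|u\|_{r+1}\le C\big(\|Au\|_{r-2}+\|A\bn u\|_{r-2}\big)
\le C\big(\|Au\|_{r-1}+\|u\|_r\big)\le C\|Au\|_{r-1}.
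\]
Such a bound holds along the segment joining $g$ to a smooth metric, and at
the smooth end $A:H^{r+1}\to H^{r-1}$ is onto. The method of continuity gives
the assertion for $r+1$.

So the lemma holds for $r=2$, by interpolation for $1\le r\le2$, and by
induction for $1\le r\le s$.\done

\subsection{A vanishing lemma}

\begin{lemma}[Zero data give the zero solution]\label{van}
Let $g$ be admissible on $[0,T]$. Let $u\in L_2(0,T;H^1)$ be a tensor field
with $\dot u\in L_2(0,T;H^{-1})$ and $u(0)=0$. If
\[
\|\dot u+\Delta_gu\|_{-1}\le C\Big(\|u\|_0+\int_0^t\|u\|_1\,d\tau\Big)
\]
for almost every $t$, then $u=0$.
\end{lemma}
\pf For such $u$, the function $\|u\|_0^2$ is absolutely continuous, with
derivative $2\langle\dot u,u\rangle$ in the background pairing
\cite[Chapter III, Lemma 1.2]{tem77}. By \eqref{prod}, $\Delta_gu$ differs
from $-\bn_i(g^{ij}\bn_ju)$ by at most $C\|u\|_0$ in $H^{-1}$. Pairing with
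$u$ gives, for some $c>0$,
\[
\frac d{dt}\|u\|_0^2+2c\|u\|_1^2
\le C\|u\|_1\Big(\|u\|_0+\int_0^t\|u\|_1\,d\tau\Big)
\le c\|u\|_1^2+C\Big(\|u\|_0^2+T\int_0^t\|u\|_1^2\,d\tau\Big).
\]
So $y=\|u\|_0^2+c\int_0^t\|u\|_1^2\,d\tau$ satisfies $\dot y\le Cy$ and
$y(0)=0$. Hence $y=0$.\done

\section{The reduced and the extended equations}\label{sec3}

\subsection{Elimination of the pressure}

On functions let $L_g=(n-1)\Delta_g+1$, and set
\begin{equation}\label{Z}
q(g)=L_g^{-1}\big(|\Ric(g)|_g^2\big),\qquad Z(g)=-2q(g)\,g .
\end{equation}
By Lemma~\ref{ell}, $L_g:\cF^s\to\cF^{s-2}$ is an isomorphism, and it depends
smoothly on $g\in\cM^s$. Since $H^{s-2}$ is an algebra, $q:\cM^s\to\cF^s$ and
$Z:\cM^s\to S_2^s$ are smooth. The following reduction is Fischer's
\cite[Propositions 3.2 and 3.4]{fis04}; we prove it at the regularity we need.

\begin{proposition}[Maintaining the scalar curvature]\label{pressure}
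Let $g$ be admissible with $g(0)\in\cM^s_{-1}$, and let $p$ be a continuous
curve in $\cF^s$. Then $(g,p)$ solves \eqref{crf} if and only if
$p=2q(g)-\frac2n$ and $g$ solves \eqref{red} with $Z$ given by \eqref{Z}.
\end{proposition}
\pf Put $\varphi=\frac p2+\frac1n$. The first equation of \eqref{crf} reads
$\dot g=-2(\Ric(g)+\varphi g)$, and both alternatives imply it. Along such a
curve, Lemma~\ref{chain}, \eqref{dr} and \eqref{bianchi} give
\[
\frac{d}{dt}R(g)=-\Delta_gR(g)+2|\Ric(g)|_g^2-2(n-1)\Delta_g\varphi
+2\varphi R(g).
\]
In terms of $u=R(g)+1$, this is
\[
\dot u+\Delta_gu-2\varphi u=2\big(|\Ric(g)|_g^2-L_g\varphi\big),
\qquad u(0)=0 .
\]
If $u=0$, then $\varphi=q(g)$. If $\varphi=q(g)$, then $u=0$ by
Lemma~\ref{van}.\done

\subsection{The Ricci tensor as an independent unknown}

From here until Theorem~\ref{main}, $Z:\cM^s\to S_2^s$ may be any locally
Lipschitz map. Then $B(g)=D\!\Ric(g)Z(g)$ defines a locally Lipschitz map
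$\cM^s\to S_2^{s-2}$. A \textbf{solution of the extended equations}
\eqref{ext} consists of an admissible curve $g$ and a continuous curve $S$ in
$S_2^{s-2}$, the equation for $S$ being understood in $H^{-1}$.

\begin{proposition}[Maintaining the Ricci tensor]\label{ricci}
\leavevmode
\begin{itemize}
\item[(a)] If an admissible curve $g$ solves \eqref{red}, then $(g,\Ric(g))$
solves \eqref{ext}.
\item[(b)] If $(g,S)$ solves \eqref{ext} and $S\in L_2(0,T;H^2)$, then
$S=\Ric(g)$, so that $g$ solves \eqref{red}.
\end{itemize}
\end{proposition}
\pf Whenever $\dot g=-2S+Z(g)$, Lemma~\ref{chain} and \eqref{dric} give
\begin{equation}\label{key}
\frac d{dt}\Ric(g)=-\Delta_g^LS+B(g)+2\delta_g^*\beta_gS .
\end{equation}
If $S=\Ric(g)$, the last term vanishes by \eqref{bianchi}. This proves (a).

For (b), put $E=\Ric(g)-S$ and $\omega=\beta_gE$. By \eqref{bianchi},
$\omega=-\beta_gS$, so $\omega\in L_2(0,T;H^1)$. Subtracting the equation for
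$S$ from \eqref{key} leaves
\[
\dot E=-2\delta_g^*\omega\in L_2(0,T;H^0),\qquad E(0)=0 .
\]
Hence $\|E(t)\|_0\le C\int_0^t\|\omega\|_1\,d\tau$. By Lemma~\ref{chain} and
\eqref{weitz},
\[
\dot\omega=\beta_g\dot E+\dot\beta_gE
=-\Delta_g\omega+\Ric(g)\omega+\dot\beta_gE,\qquad\omega(0)=0,
\]
and $\|\dot\beta_gE\|_{-1}\le C\|E\|_0$. Lemma~\ref{van} gives $\omega=0$, and
then $E=0$.\done

\section{Local existence and uniqueness}\label{sec4}

\subsection{The heat equation of the initial metric}

Fix $g_0\in\cM^s$, and let $S_0=\Ric(g_0)$ and $\Lambda=\Delta_{g_0}+1$ on
symmetric $2$-tensors. By Lemma~\ref{ell}, $\Lambda^{-1}$ is a compact
positive self-adjoint operator on $L_2(g_0)$. So $\Lambda$ has an orthonormal
eigenbasis $e_k$, with eigenvalues $\lambda_k\ge1$. For $0\le r\le s$, the
space $S_2^r$ consists of those $u=\sum u_ke_k$ for which
\[
\|u\|_r^2=\sum\lambda_k^ru_k^2
\]
is finite, and this is an equivalent norm. Indeed, this is true for $r=0$, it
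passes from $r-2$ to $r$ by Lemma~\ref{ell}, and it holds for $0<r<2$ by
interpolation. We use these norms on $S_2^r$ from now on.

Let $0<T\le1$. Maxima are taken over $t\in[0,T]$, and we write
\[
(IS)(t)=\int_0^tS\,d\tau,\qquad
\|f\|^2=\int_0^T\|f\|_{s-2}^2\,dt,\qquad
[S]^2=\int_0^T\big(t^2\|S\|_s^2+\|S\|_{s-1}^2\big)\,dt .
\]
For $f\in L_2(0,T;S_2^{s-2})$, the solution of $\dot S+\Lambda S=f$ with
$S(0)=S_0$ is
\[
S_f=U+Kf,\qquad U(t)=e^{-t\Lambda}S_0,\qquad
(Kf)(t)=\int_0^te^{-(t-\tau)\Lambda}f(\tau)\,d\tau .
\]

\begin{lemma}[Heat estimates]\label{heat}
The curve $S_f$ is continuous in $S_2^{s-2}$, and $IS_f$ is continuous in
$S_2^s$. Moreover $\max\|U\|_{s-2}\le\|S_0\|_{s-2}$,
\begin{equation}\label{eps}
\varepsilon(T):=T^{1/2}+[U]+\max\|IU\|_s\longrightarrow0
\quad\text{as }T\to0,
\end{equation}
and
\begin{equation}\label{K}
\max\|Kf\|_{s-2}\le T^{1/2}\|f\|,\qquad
\max\|IKf\|_s\le T^{1/2}\|f\|,\qquad
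[Kf]\le(2T)^{1/2}\|f\| .
\end{equation}
\end{lemma}
\pf The eigenfunction expansion shows that $U$ is continuous in $S_2^{s-2}$,
with nonincreasing norm. Hence $IU=\Lambda^{-1}(S_0-U)$ is continuous in
$S_2^s$ and vanishes at $t=0$. Since $t\lambda e^{-t\lambda}\le1$ and
$\int_0^\infty\lambda e^{-2t\lambda}\,dt=\frac12$, the integrand of $[U]^2$
is integrable on $(0,1)$. This proves \eqref{eps}.

The coefficients of $w=Kf$ satisfy $\dot w_k+\lambda_kw_k=f_k$ and
$w_k(0)=0$. Square this equation, multiply by $\lambda_k^{s-2}$, integrate and
sum. The result is
\[
\|w(t)\|_{s-1}^2+\int_0^t\big(\|\dot w\|_{s-2}^2+\|w\|_s^2\big)\,d\tau
=\int_0^t\|f\|_{s-2}^2\,d\tau .
\]
The Cauchy--Schwarz inequality now gives the first two bounds in \eqref{K}
and the continuity of $w$ and $Iw$. Finally,
$[w]^2\le(T^2+T)\|f\|^2$.\done

\subsection{Solving the reduced equation}

\begin{theorem}[Lipschitz perturbations of the Ricci flow]\label{pert}
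Let $Z:\cM^s\to S_2^s$ be locally Lipschitz and let $g_0\in\cM^s$. Then
\eqref{red} has an admissible solution with $g(0)=g_0$ on some interval
$[0,T]$, $T>0$. Any two admissible solutions starting at $g_0$ agree on their
common interval.
\end{theorem}
\pf Choose a closed ball $\cB\subset\cM^s$ about $g_0$ on which $Z$, $B$,
$\Ric$, $g^{-1}$ and the coefficients of $\Delta^L_g$ are bounded and
Lipschitz. Let $\ell>0$ be a Lipschitz constant for $Z$ on $\cB$, and put
\[
N=\sup_\cB\|Z\|_{s-2}+2\sup_\cB\|\Ric\|_{s-2}+2 .
\]
Let $X$ be the set of admissible curves $g:[0,T]\to\cB$ with $g(0)=g_0$ and
$\max\|\dot g\|_{s-2}\le N$. It is complete for the distance
\[
d(g,\tilde g)=\max\|g-\tilde g\|_s
+\frac1{2\ell}\max\|\dot g-\dot{\tilde g}\|_{s-2}.
\]
Let $Y$ be the closed unit ball of $L_2(0,T;S_2^{s-2})$, and give $X\times Y$
the sum of the two distances. In the next two steps $C$ does not depend on
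$T$, and $\varepsilon=\varepsilon(T)$.

\medskip\noindent\textit{Freezing the coefficients.}
The second order part of $\Delta_g^L-\Delta_{\tilde g}^L$ has coefficient
$\tilde g^{-1}-g^{-1}=\tilde g^{-1}(g-\tilde g)g^{-1}$. So for metrics in
$\cB$, \eqref{prod} gives
\[
\|(\Delta_g^L-\Delta_{\tilde g}^L)h\|_{s-2}
\le C\big(\|g-\tilde g\|_{s-2}\|h\|_s+\|g-\tilde g\|_s\|h\|_{s-1}\big).
\]
Curves in $X$ agree at $t=0$, so
$\|g(t)-\tilde g(t)\|_{s-2}\le2\ell\,t\,d(g,\tilde g)$. For $g,\tilde g\in X$
we obtain
\begin{equation}\label{freeze}
\|(\Delta_g^L-\Delta_{\tilde g}^L)S\|\le C\,d(g,\tilde g)\,[S],\qquad
\|(\Lambda-\Delta_g^L)S\|\le C\,[S].
\end{equation}
The second bound follows from the first with $\tilde g\equiv g_0$, because
$d$ is bounded on $X$ and $\Lambda-\Delta^L_{g_0}$ has order zero.

\medskip\noindent\textit{The contraction.}
Define $\Phi=(\Phi_1,\Phi_2)$ on $X\times Y$ by
\[
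\Phi_1(g,f)=g_0+I\big(Z(g)-2S_f\big),\qquad
\Phi_2(g,f)=(\Lambda-\Delta_g^L)S_f+B(g).
\]
By Lemma~\ref{heat}, $\Phi_1$ is continuous in $S_2^s$ and $C^1$ in
$S_2^{s-2}$, and $[S_f]\le C\varepsilon$. Together with \eqref{freeze}, that
lemma gives
\[
\max\|\Phi_1-g_0\|_s\le C\varepsilon,\qquad
\max\|\dot\Phi_1\|_{s-2}\le N,\qquad
\|\Phi_2\|\le C\varepsilon .
\]
Thus $\Phi$ maps $X\times Y$ into itself when $T$ is small.

Let $(g,f)$ and $(\tilde g,\tilde f)$ be at distance $\rho$, and let $\Phi$
and $\tilde\Phi$ denote their images. Since $S_f-S_{\tilde f}=K(f-\tilde f)$,
\eqref{K} gives
\[
\max\|\Phi_1-\tilde\Phi_1\|_s\le(\ell T+2T^{1/2})\rho,\qquad
\max\|\dot\Phi_1-\dot{\tilde\Phi}_1\|_{s-2}\le(\ell+2T^{1/2})\rho .
\]
Also
\[
\Phi_2-\tilde\Phi_2=(\Lambda-\Delta_g^L)K(f-\tilde f)
+(\Delta_{\tilde g}^L-\Delta_g^L)S_{\tilde f}+\big(B(g)-B(\tilde g)\big),
\]
and by \eqref{K} and \eqref{freeze} each of the three terms has norm at most
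$C\varepsilon\rho$. So $\Phi$ has Lipschitz constant at most
$\frac12+C\varepsilon$, and it is a contraction for all small $T$.

\medskip\noindent\textit{Existence.}
Since $\dot S_f+\Lambda S_f=f$, the equation $\Phi_2(g,f)=f$ says that
\begin{equation}\label{lin}
\dot S_f+\Delta_g^LS_f=B(g).
\end{equation}
The equation $\Phi_1(g,f)=g$ says that $\dot g=-2S_f+Z(g)$. So the fixed point
of $\Phi$ gives a solution $(g,S_f)$ of \eqref{ext}. As $[S_f]<\infty$ and
$s-1>2$, Proposition~\ref{ricci}(b) shows that $g$ solves \eqref{red}.

\medskip\noindent\textit{Uniqueness.}
Let $g$ be any admissible solution starting at $g_0$. For small $T$ it stays
in $\cB$, and then it belongs to $X$ by the choice of $N$. The map
$\Phi_2(g,\cdot)$ is a contraction of $Y$. Let $f$ be its fixed point, so that
\eqref{lin} holds. By Proposition~\ref{ricci}(a), the difference
$u=S_f-\Ric(g)$ satisfies
\[
\dot u+\Delta_g^Lu=0,\qquad u(0)=0 .
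\]
It is continuous in $H^{s-2}\subset H^1$, and $\Delta_g^L-\Delta_g$ has order
zero, so $u=0$ by Lemma~\ref{van}. Hence $\Phi_1(g,f)=g$, and $(g,f)$ is the
unique fixed point of $\Phi$.

Two solutions therefore agree for a short time. Applying this again at the
last time up to which they agree shows that they agree throughout.\done

\subsection{Solving the conformal Ricci flow equations}

\begin{theorem}[Existence and uniqueness of conformal Ricci flow]\label{main}
Suppose that $M$ is a closed connected oriented manifold of dimension
$n\ge3$, that $s>\frac n2+2$, and that $g_0\in\cM^s_{-1}$. For some $T>0$, the
equations \eqref{crf} have a solution with $g(0)=g_0$ and
\[
g\in C^0\big([0,T);\cM^s\big)\cap C^1\big([0,T);\cM^{s-2}\big),\qquad
p\in C^0\big([0,T);\cF^s\big).
\]
Any two solutions $(g,p)$ of this class that start at $g_0$ coincide on their
common interval.
\end{theorem}
\pf Apply Theorem~\ref{pert} to the map $Z$ of \eqref{Z}, and set
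$p=2q(g)-\frac2n$, which is continuous in $\cF^s$. By
Proposition~\ref{pressure}, $(g,p)$ solves \eqref{crf}. By the same
proposition, for any solution of \eqref{crf} in this class, $g$ solves
\eqref{red} and determines $p$. Uniqueness thus follows from
Theorem~\ref{pert}.\done

\noindent\textbf{Remarks:}
\begin{enumerate}
\item Theorem~\ref{main} contains \cite[Theorem 4.1]{fis04} and removes the
extra hypothesis $s>\frac n2+3$ made there for uniqueness. As in that theorem,
$s$ is finite and $T$ may depend on both $s$ and $g_0$.
\item With $Z=0$, Theorem~\ref{pert} is local existence and uniqueness for the
Ricci flow in $H^s$, the result that the argument in \cite{fis04} takes as
given.
\end{enumerate}

\end{document}
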